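# Harris recurrence of diffusions with internal variables: a necessary and sufficient criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holbach gave sufficient conditions for positive Harris recurrence of degenerate diffusions with internal variables and noisy periodic input. We give a necessary and sufficient criterion, for $C^1$ dynamics and locally Lipschitz noise coefficients. The process must return to a compact set, the internal equation alone must satisfy a controllability condition, and there must be no conservation law of an explicit type. No attracting orbit, incommensurability or Hörmander condition is needed. If the clamped internal equation has a globally asymptotically stable equilibrium, the third condition is automatic. We then determine exactly which conductance-based neuron models are ergodic. We also prove geometric ergodicity for polynomial oscillator chains of any length whose interaction grows at least as fast as their pinning.

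## 1. Introduction

### 1.1 Setting

Let $N,L\ge1$ and let $B$ be a Brownian motion in $\mathbb R^M$. We consider
$$dX_t=f(X_t,Y_t)\,dt+dZ_t,\qquad dY_t=g(X_t,Y_t)\,dt,\qquad dZ_t=b(t,Z_t)\,dt+\sigma(Z_t)\,dB_t \tag{1}$$
on $E=\mathbb R^N\times\mathcal V\times\mathcal W$, under the following standing assumptions.

* $\mathcal W\subset\mathbb R^N$ is a nonempty open convex cone, such as $\mathbb R^N$ or $(0,\infty)^N$. The drift $b$ is Borel, locally bounded and $T$-periodic in $t$. The matrix $\sigma$ is locally Lipschitz and has rank $N$ on $\mathcal W$.
* $\mathcal V\subset\mathbb R^L$ is a Borel set of positive Lebesgue measure, and $f,g$ are $C^1$ on $\mathbb R^N\times O$ for some open $O\supset\mathcal V$. For every bounded measurable $a(\cdot)$, the set $\mathcal V$ is forward invariant for the *internal equation*
$$\dot y=g(a(t),y).\tag{2}$$
* Solutions of (1) started in $E$ exist in $E$ for all time.

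Solutions are unique in law, by localization and Girsanov's theorem. Let $P_{0,t}$ be the transition kernels. The *grid chain* $(X_{nT},Y_{nT},Z_{nT})$ has kernel $P=P_{0,T}$. It is *Harris recurrent* if, for some nonzero $\sigma$-finite measure $\psi$, every set of positive $\psi$-measure is almost surely visited infinitely often from every starting point.

We use two Lyapunov conditions, with $V:E\to[1,\infty)$ measurable.

* **(L)** For some compact $K\subset E$, $PV$ is bounded on $K$ and $PV\le V-\varepsilon$ off $K$, with $\varepsilon>0$.
* **(GL)** $V$ has relatively compact sublevel sets in $E$, and $PV\le\alpha V+C$ with $\alpha<1$.

### 1.2 Previous results

Höpfner, Löcherbach and Thieullen [10] proved positive Harris recurrence for smooth diffusions that satisfy (L) and have an attainable point where a Hörmander condition holds. They applied this to the Hodgkin–Huxley model with Ornstein–Uhlenbeck or Cox–Ingersoll–Ross (CIR) input. The Hörmander condition was checked numerically [11].

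Holbach [8] treated the general system (1) with smooth coefficients. His main control theorem assumes $\mathcal W=\mathbb R^N$ and the following:

* (C2): an equilibrium, or a periodic orbit with period incommensurable with $T$;
* (C3′), (C4′): its local attractivity, and its stability under small inputs;
* (C5), (C6): attraction of $y$ to the orbit when $x$ follows a prescribed path, and a relocation property for $x$.

Together with (L) and a local Hörmander condition on the orbit, these give positive Harris recurrence. For Hodgkin–Huxley, (C4′) is supported there by simulations. Oscillator chains are left open: neither a Lyapunov function nor the decoupling of $X$ and $Z$ is obtained. To my knowledge [8] is still the most general result for (1); see also [9].

For general systems, Shirikyan [16], Raquépas [14] and Mertz–Nersesyan–Rissel [12] prove mixing by controllability methods. Their conditions are sufficient ones. They require smoothness near a point and controllability of the *whole* system, which is the main difficulty for (1).

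### 1.3 The criterion

A *control* is a function $a\in L^\infty([0,t];\mathbb R^N)$, of any length $|a|=t>0$. When we apply $a$ at a point $y$, we require the solution of (2) to exist on $[0,t]$. Its *endpoint* and *increment* are
$$\varphi_a(y)=y(t),\qquad I_a(y)=\int_0^t f(a(s),y(s))\,ds .$$

The control is *regular* at $y$ if $a\mapsto\varphi_a(y)$ has surjective derivative at $a$. This means that the linearization of (2) along the trajectory is controllable. The control is *full* if $a\mapsto(\varphi_a(y),I_a(y))$ has surjective derivative at $a$.

A point of $\mathcal V$ is *attainable* if (2) can be steered arbitrarily close to it from every $y\in\mathcal V$. Put
$$D=\{y'\in\mathcal V:\ \text{every } y\in\mathcal V\text{ can be steered to } y'\text{ by a regular control}\}.$$
This set depends only on $g$ and $\mathcal V$. It is open and connected, and it is nonempty exactly when some attainable point admits a regular control (Lemma 6).

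Call a 1-form *closed* if it is locally the differential of a $C^1$ function. A *conservation law* consists of $\ell\in\mathbb R^N\setminus\{0\}$, $c\in\mathbb R$ and a closed 1-form $\lambda$ on $D$ such that
$$\ell\cdot f(x,y)=c+\lambda(y)\,g(x,y)\qquad\text{for all }x\in\mathbb R^N,\ y\in D.\tag{3}$$

**Theorem 1.** *The grid chain is Harris recurrent if and only if the following three conditions hold.*

* **(K)** *Some compact $K\subset E$ is almost surely visited at a time $n\ge1$ from every starting point.*
* **(R)** *$D\neq\emptyset$.*
* **(NC)** *There is no conservation law.*

*In that case the chain is aperiodic and all compact sets are small. Its invariant measure $\pi$ is equivalent to Lebesgue measure on an open set, which is $\mathbb R^N\times D\times\mathbb R^N$ if $\mathcal W=\mathbb R^N$.*

*Under (L), the chain is positive Harris recurrent if and only if (R) and (NC) hold, and then $\|P^n(\xi,\cdot)-\pi\|_{TV}\to0$ for all $\xi$. Under (GL), (R) and (NC), it is geometrically ergodic: $\|P^n(\xi,\cdot)-\pi\|_{TV}\le CV(\xi)\rho^n$ with $\rho<1$.*

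Thus the signal, its period and the noise coefficients matter only through (K). Often the same is true of $f$.

**Theorem 2.** *Under (K) and (R), the form $\lambda$ of a conservation law cannot be exact. Moreover, (K) and (R) imply (NC) in each of these cases:*

1. *$D$ is simply connected, which always holds if $L=1$.*
2. *For some $\bar x\in\mathbb R^N$ and $\bar y\in\mathcal V$, the solutions of $\dot y=g(\bar x,y)$ converge to $\bar y$, uniformly for initial values in compact subsets of $\mathcal V$.*

*In case 2, under (L), the chain is therefore positive Harris recurrent if and only if $\bar y$ admits a regular control.*

Condition (NC) cannot be dropped in general (Example 12). Write $G=(g,f)$.

**Corollary 3.** *Assume (K), and let $y^*$ be attainable. The chain is Harris recurrent if and only if $y^*$ admits a full control. Each of the following is sufficient:*

1. *$\{G(x,y^*):x\in\mathbb R^N\}$ is not contained in an affine hyperplane of $\mathbb R^{L+N}$.*
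2. *The coefficients are smooth, and the local Hörmander condition of [8] holds at $(x,y^*,z)$ for some $x$ and $z$.*

Holbach's (C5) makes the $y$-component of every point of his orbit attainable: approach the orbit, then use its $x$-component as the control. His recurrence theorem therefore holds with (C3′), (C4′), (C6) and incommensurability all deleted.

The theorems do not cover input spaces $\mathcal W$ other than cones. Such spaces are allowed in [8] in the special case of a globally attracting orbit.

### 1.4 Applications

In both applications we assume
$$|b(t,z)|+|\sigma(z)|^2\le C(1+|z|),\qquad z\cdot b(t,z)\le C-c|z|^2\quad(c>0).\tag{4}$$
We also assume that either $\mathcal W=\mathbb R^N$, or $\mathcal W=(0,\infty)^N$ and the input is of CIR type:
$$dZ^i=(S_i(t)-\gamma_iZ^i)\,dt+\sqrt{Z^i}\,dB^i,\qquad \gamma_i>0,\quad \inf S_i>\tfrac12 .$$

**Conductance-based neurons.** Let $\mathcal V=[0,1]^L$ and
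$$g_i(x,y)=r_i(x)\,(m_i(x)-y_i),\qquad x\cdot f(x,y)\le C-c|x|^2,$$
with $C^1$ functions $r_i>0$ and $0\le m_i\le1$. This covers neurons with voltage-gated channels and a positive leak conductance, and networks in which every neuron receives its own noise. Say that $i$ and $j$ are in the same *class* if $r_i\equiv r_j$.

**Theorem 4.** *For these models the following are equivalent:*

1. *The grid chain is Harris recurrent.*
2. *It is geometrically ergodic.*
3. *For each class $\mathcal C$, the functions $1$ and $m_i$, $i\in\mathcal C$, are linearly independent.*

For Hodgkin–Huxley with the rates of [8], the three $r_i$ behave like $0.125e^{-x/80}$, $4e^{-x/18}$ and $0.07e^{-x/20}$ as $x\to-\infty$, so they are distinct. Each $m_i$ takes values in $(0,1)$ and tends to $0$ or $1$, so it is nonconstant. Geometric ergodicity follows without numerics, for all reversal potentials and all positive conductances.

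**Oscillator chains.** Let $n\ge2$, $1\in J\subset\{1,\dots,n\}$, $\delta_i>0$, and
$$U(q)=\sum_{i\le n}U_i(q_i)+\sum_{i<n}W_i(q_{i+1}-q_i).$$
Consider
$$dq_i=p_i\,dt,\qquad dp_i=-\partial_iU(q)\,dt+\mathbf 1_{i\in J}\,(-\delta_ip_i\,dt+dZ^i).\tag{5}$$
This is (1) with $x=(p_i)_{i\in J}$ and $y=(q,(p_i)_{i\notin J})$. The example in [8] has $n=3$ and $J=\{1\}$ or $\{1,3\}$.

**Theorem 5.**

1. *Let the potentials be smooth, with $U(q)\to\infty$ as $|q|\to\infty$. Suppose that no $W_i''$ vanishes to infinite order at any point. Then $D=\mathbb R^L$, and the grid chain is Harris recurrent if and only if (K) holds.*
2. *Let the $U_i$ be polynomials of even degree $l\ge2$ and the $W_i$ polynomials of even degree $k\ge l$, all with positive leading coefficients. Then the grid chain is geometrically ergodic.*

The restriction $k\ge l$ is the usual one for chains with Langevin baths [6].

**Method.** In the coordinate $u=x-z$, the control system commutes with translations of $u$. A return to $K$ from far away can therefore be translated into a control that moves $u$ far in any prescribed direction. In this way recurrence supplies the controllability for which [8] needs stability assumptions.

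Several ingredients are classical. The set $D$ plays the role of the invariant control set of Arnold and Kliemann [3], and Proposition 7 is in the spirit of Livšic's theorem on cocycles. The degree argument in Section 5 follows the idea of solid controllability [1, 16]. The scaling argument in Section 8 follows [15, 6].

## 2. Controls

Put $u=x-z$ and $w=(y,u)$, and use $(w,z)$ as coordinates on $E$. The first two equations of (1) become the ordinary differential equation
$$\dot w=G(u+h(s),y),\tag{6}$$
with *input* $h=Z$. Let $\Psi_t(w,h)$ be the solution of (6) at time $t$, for $h\in L^\infty$.

The maps $\Psi_t$ and $(y,a)\mapsto(\varphi_a(y),I_a(y))$ are $C^1$ on their open domains. Their derivatives in $h$ and $a$ are given by integration against bounded kernels.

A control $a$ steers $w=(y,u)$ to $(\varphi_a(y),u+I_a(y))$. It is produced by the input $h(s)=a(s)-u(s)$. For fixed $w$, the correspondence $a\leftrightarrow h$ is $C^1$ in both directions. Call $a$ *feasible from $w$* if its input takes values in a compact subset of $\mathcal W$. Almost every sample path of $X$ is a feasible control.

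Let $\Lambda(y,a)\subset\mathbb R^L\times\mathbb R^N$ be the range of the derivative of $a\mapsto(\varphi_a(y),I_a(y))$. It is also the range of $D_h\Psi_t(w,h)$. Write $aa'$ for $a$ followed by $a'$, and define the invertible linear map
$$A_a(y)(\eta,v)=\big(D\varphi_a(y)\eta,\ v+DI_a(y)\eta\big).$$
We use three elementary facts.

**(F1)** By the chain rule, with $y'=\varphi_a(y)$,
$$\Lambda(y,aa')=A_{a'}(y')\Lambda(y,a)+\Lambda(y',a').$$
Hence a control containing a regular piece is regular, and one containing a full piece is full.

**(F2)** Suppose a regular control $a$ steers $y$ to $y'$. By the implicit function theorem, any $y_1$ near $y$ is steered to any $y_1'$ near $y'$ by a nearby regular control of the same length, depending in a $C^1$ way on $(y_1,y_1')$. If $a$ is full, we can also prescribe any increment near $I_a(y)$, and the perturbed control is full.

**(F3)** If $a$ equals a constant $x$ on a final interval, then $\Lambda(y,a)$ contains the columns of $\partial_xG(x,\varphi_a(y))$. To see this, concentrate the variation of $a$ near the final time.

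**Lemma 6.** *$D$ is open, connected and forward invariant for (2). It is nonempty if and only if some attainable point admits a regular control.*

*Proof.* Suppose $y^*$ is attainable and a regular control steers it to $y'$. Every point can be steered close to $y^*$. By (F2) and (F1), a neighbourhood of $y'$ lies in $D$.

Conversely, each $y'\in D$ is attainable and has a regular control from itself to itself. This proves the equivalence and openness. Invariance follows from (F1). Any two points of $D$ are joined by a trajectory, which stays in $D$. ∎

A *loop* at $y$ is a control that steers $y$ to itself.

## 3. Conservation laws

Suppose (3) holds. For $y\in D$ and a control $a$ with trajectory $\gamma$, we have
$$\ell\cdot I_a(y)=c|a|+\int_\gamma\lambda.\tag{7}$$
Cover $\gamma$ by finitely many balls on which $\lambda$ has a potential. Under small changes of $(y,a)$, the integral then changes only through the endpoints. So, with $|a|$ fixed and differentials taken in $(y,a)$,
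$$d\big(\ell\cdot I_a(y)\big)=\lambda(\varphi_a(y))\,d\varphi_a(y)-\lambda(y)\,dy.\tag{8}$$

**Proposition 7.** *Let $y^*\in D$. Then (NC) holds if and only if there is a full control at $y^*$. In that case there is a full loop at $y^*$.*

*Proof.* A full control can be closed to a full loop, because $y^*\in D$. If (3) holds, then by (8) the nonzero covector $(-\lambda(\varphi_a(y^*)),\ell)$ annihilates $\Lambda(y^*,a)$, so no control at $y^*$ is full.

Now assume that no control at $y^*$ is full. We construct a conservation law.

*The vector $\ell$.* Let $\Lambda^0(y,a)=\{v:(0,v)\in\Lambda(y,a)\}$. Since $A_{a'}$ fixes all vectors $(0,v)$, (F1) gives
$$\Lambda^0(y,aa')\supset\Lambda^0(y,a)+\Lambda^0(\varphi_a(y),a').$$
Choose a control $e$ at $y^*$ that maximizes $\dim\Lambda^0(y^*,e)$. After extending it, we may assume that it is a regular loop. Considering $ea$ shows that $\Lambda^0(y^*,a)\subset\Lambda^0(y^*,e)$ for every $a$. Since $e$ is regular but not full, some $\ell\ne0$ is orthogonal to $\Lambda^0(y^*,e)$.

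*The form $\lambda$.* Let $a$ be regular at $y^*$. The space $\Lambda(y^*,a)$ projects onto $\mathbb R^L$, and $(\eta,v)\mapsto\ell\cdot v$ vanishes on the kernel of this projection. So there is a unique covector $\lambda_a$ with
$$\ell\cdot v=\lambda_a\eta\qquad\text{for all }(\eta,v)\in\Lambda(y^*,a).\tag{9}$$

Fix $y\in D$ and a control $a'$ from $y$ to $y^*$. Let $a$ be any regular control from $y^*$ to $y$. By (F1), $\Lambda(y^*,aa'e)$ contains $\Lambda(y^*,e)$, so $\lambda_{aa'e}=\lambda_e$. It also contains $A_{a'e}(y)\Lambda(y^*,a)$. Therefore
$$\lambda_a=\lambda_e\,D\varphi_{a'e}(y)-\ell^{\top}DI_{a'e}(y).$$
The right side does not depend on $a$. Hence $\lambda_a$ depends only on $y$, and we call it $\lambda(y)$.

*Closedness.* On a small ball in $D$, (F2) gives a $C^1$ family of regular controls $a_y$ from $y^*$ to $y$. Put $\Theta(y)=\ell\cdot I_{a_y}(y^*)$. The derivative of $y\mapsto(y,I_{a_y}(y^*))$ takes values in $\Lambda(y^*,a_y)$. So (9) gives $d\Theta=\lambda$.

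*The identity (3).* Put $F(x,y)=\ell\cdot f(x,y)-\lambda(y)g(x,y)$. Let $a_{y,s}$ be $a_y$ followed by the constant $x$ for a short time $s$, and let $y_s$ be its endpoint. By (F3) and (9), $\partial_xF(x,y_s)=0$. Letting $s\to0$ shows that $F$ does not depend on $x$.

Next, for $y$ in a smaller ball and small $s$,
$$\int_0^sF(x,y_r)\,dr=\ell\cdot I_{a_{y,s}}(y^*)-\Theta\big(\varphi_{a_{y,s}}(y^*)\big).$$
By (9) applied to $a_{y,s}$, the right side has zero derivative in $y$. Dividing by $s$ and letting $s\to0$ shows that $F$ is locally constant in $y$. Since $D$ is connected, $F$ is constant. ∎

## 4. Recurrence implies controllability

In this section assume (K) and (R), and fix $y^*\in D$. Let $\hat K$ be the projection of $K$ to the $w$-coordinates. Taking a sample path that visits $K$ gives:

**(K′)** From every $w\in\mathcal V\times\mathbb R^N$, some feasible control leads into $\hat K$.

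**Lemma 8.** *For each $v\in\mathbb R^N$ there are loops at $y^*$ with increments $nv+O(1)$, along a sequence of integers $n\to\infty$.*

*Proof.* Apply (K′) at $(y^*,-nv)$. This gives a control from $y^*$ to $y_n$ with increment $nv+u_n$, where $(y_n,u_n)\in\hat K$. Along a subsequence, $y_n\to y_\infty\in\mathcal V$. There is a regular control from $y_\infty$ to $y^*$. By (F2), the points $y_n$ can then be steered to $y^*$ with bounded increments. ∎

**Proof of Theorem 2.** Suppose $\lambda$ is exact. By (7), every loop $a$ at $y^*$ satisfies $\ell\cdot I_a(y^*)=c|a|$. Lemma 8 with $v=\pm\ell$ shows that the left side takes both signs, which is impossible. This proves the first assertion and case 1.

In case 2, let $\gamma$ be a closed piecewise $C^1$ curve in $D$. A control from $\bar y$ to $y^*$ maps some neighbourhood of $\bar y$ into a ball contained in $D$. The constant control $\bar x$, applied long enough, maps $\gamma$ into that neighbourhood. So for a single control $a$, the curve $\varphi_a\circ\gamma$ lies in a ball in $D$.

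By (8), $\varphi_a^*\lambda-\lambda$ is exact near $\gamma$. Hence $\oint_\gamma\lambda=\oint_{\varphi_a\circ\gamma}\lambda=0$. So $\lambda$ would be exact, which we have excluded.

The last assertion follows from Theorem 1 and Lemma 6, since $\bar y$ is attainable. The proof of Theorem 1 does not use Theorem 2. ∎

Write $w\Rightarrow_tw'$ if a feasible full control of length $t$ steers $w$ to $w'$. Define
$$\mathcal O=\{w':\ \text{for every }w\in\mathcal V\times\mathbb R^N,\ \ w\Rightarrow_tw'\text{ for all sufficiently large }t\}.$$

**Proposition 9.** *Assume also (NC). Then $\mathcal O$ is nonempty, open and invariant under feasible controls. If $\mathcal W=\mathbb R^N$, then $\mathcal O=D\times\mathbb R^N$.*

*Proof.* *Step 1: every vector is the increment of a full loop at $y^*$.* By Proposition 7 and (F2), the increments of full loops cover a ball, say with centre $v_0$ and radius $\rho$. By concatenation they cover the ball with centre $nv_0$ and radius $n\rho$. Append the loops of Lemma 8 with $v=-v_0$. The increments then cover balls about $0$ of radius $n\rho-O(1)$.

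*Step 2: returns at all large times.* Fix $v\in\mathcal W$. Replacing the initial value $u$ by $u-sv$, with $s\ge0$, adds $sv$ to the input of any given control. Since $\mathcal W$ is an open convex cone, this preserves feasibility. For large $s$, it makes any family of controls with uniformly bounded inputs feasible.

Choose a loop $e_1$ with increment $v$ and a full loop $e_0$ with increment $0$. Precede $e_0$ by a short constant control, and correct the endpoint and increment by (F2). This gives full loops with increment $0$ and uniformly bounded inputs, whose lengths fill an interval.

Choose an integer $j_0$ such that these loops and $e_1$ are feasible from $(y^*,-jv)$ for all $j\ge j_0$. Put $w^*=(y^*,-j_0v)$. By concatenation, $w^*\Rightarrow_tw^*$ for all large $t$.

*Step 3: every $w=(y,u)$ can be feasibly steered to $w^*$.* By (K′), a feasible control leads from $(y,u+nv)$ to some $w_n=(y_n,u_n)\in\hat K$. The same control is feasible from $w$ and ends at $(y_n,u_n-nv)$.

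Along a subsequence, $w_n\to w_\infty$. By Step 1, some full control steers $w_\infty$ to $(y^*,0)$. By (F2), there are controls from $w_n$ to $(y^*,0)$ with uniformly bounded inputs. For large $n$ they are feasible from $(y_n,u_n-nv)$ and lead to $(y^*,-nv)$. Applying $e_1$ a further $n-j_0$ times leads to $w^*$. Thus $w^*\in\mathcal O$.

Invariance follows from (F1). If $w'\in\mathcal O$, then $w'\Rightarrow_tw'$ for some $t$, and (F2) shows that a neighbourhood of $w'$ lies in $\mathcal O$. If $\mathcal W=\mathbb R^N$, all controls are feasible, and Step 1 gives $\mathcal O=D\times\mathbb R^N$. ∎

## 5. From full controls to transition probabilities

The next estimate replaces Malliavin calculus. We write $|A|$ for Lebesgue measure and $\|\cdot\|$ for the supremum norm on paths.

**Proposition 10.** *Let $w\Rightarrow_tw'$ and $z,z'\in\mathcal W$. There are neighbourhoods $\mathcal U$ of $(w,z)$ and $\mathcal U'$ of $(w',z')$, and $c>0$, such that*
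$$P_{0,t}(\xi,A)\ge c|A|^4\qquad\text{for all }\xi\in\mathcal U\cap E\text{ and all Borel }A\subset\mathcal U'.$$

*Proof.* *Step 1: a finite-dimensional family of inputs.* Let $h$ be the input of the control. Choose $k_1,\dots,k_{L+N}\in C_c^\infty((0,t);\mathbb R^N)$ whose images under $D_h\Psi_t(w,h)$ form a basis.

Choose smooth $h_j\to h$ almost everywhere, with $h_j(0)=z$, $h_j(t)=z'$ and values in a fixed compact convex subset of $\mathcal W$. By Gronwall's inequality and dominated convergence, the maps $\theta\mapsto\Psi_t(w,h_j+\sum\theta_ik_i)$ converge in $C^1$ near $0$. For large $j$, a small choice of $\theta$ therefore restores the endpoint $w'$ and keeps the derivative invertible. So we may assume that $h$ is smooth, with $h(0)=z$ and $h(t)=z'$.

Put $d=L+2N$. Add $N$ further directions $k_i$, equal to $s/t$ times the unit vectors of $\mathbb R^N$. For a starting point $\xi=(w_0,z_0)$, a parameter $\theta\in\mathbb R^d$ and a continuous path $\gamma$, put
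$$h_\theta=h+z_0-z+\sum_{i\le d}\theta_ik_i,\qquad \mathcal E(\gamma)=(\Psi_t(w_0,\gamma),\gamma(t)).$$
For $\xi=(w,z)$, the map $\theta\mapsto\mathcal E(h_\theta)$ is a local diffeomorphism sending $0$ to $(w',z')$.

The Brouwer degree is stable under uniformly small perturbations. We can therefore fix a small closed cube $Q$ about $0$, a number $\varepsilon>0$ and neighbourhoods $\mathcal U,\mathcal U'$ such that, uniformly in $\xi\in\mathcal U$:

* **(a)** All paths within $2\varepsilon$ of some $h_\theta$, $\theta\in Q$, take values in one compact convex set $K_0\subset\mathcal W$, and $\mathcal E$ is Lipschitz on these paths.
* **(b)** If $\theta\mapsto\Delta^\theta$ is a continuous family of paths with $\|\Delta^\theta\|\le\varepsilon$, the image of $Q$ under $\theta\mapsto\mathcal E(h_\theta+\Delta^\theta)$ contains $\mathcal U'$.

*Step 2: tracking by strong feedback.* Let $\bar\sigma$ be $\sigma$ composed with the nearest-point projection onto $K_0$. It is bounded and Lipschitz. For $\kappa\ge1$, solve
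$$d\Delta^\theta=-\kappa\Delta^\theta ds+\bar\sigma(h_\theta+\Delta^\theta)\,dB,\qquad\Delta_0^\theta=0,\tag{10}$$
with the same Brownian motion for all $\theta$.

For $p>2$ and predictable $H$, we have
$$\mathbb E\sup_{s\le t}\Big|\int_0^se^{-\kappa(s-r)}H_r\,dB_r\Big|^p\le C\kappa^{1-p/2}\int_0^t\mathbb E|H_r|^p\,dr.\tag{11}$$
Indeed, let $M_j$ be the supremum of $|\int_{j/\kappa}^se^{\kappa r-j}H_r\,dB_r|$ over $s\in[j/\kappa,(j+1)/\kappa]\cap[0,t]$. Summing a geometric series bounds the convolution by $2\max_jM_j$. Now estimate $\sum_j\mathbb EM_j^p$ by the Burkholder–Davis–Gundy and Hölder inequalities.

With $p=2d$, (11) gives $\mathbb E\|\Delta^\theta\|^{2d}\le C\kappa^{1-d}$ and
$$\mathbb E\|\Delta^\theta-\Delta^{\theta'}\|^{2d}\le C\kappa^{1-d}\big(|\theta-\theta'|^{2d}+\mathbb E\|\Delta^\theta-\Delta^{\theta'}\|^{2d}\big).$$
For large $\kappa$, the last term can be absorbed into the left side. Since $2d>d$, Kolmogorov's criterion gives a version continuous in $\theta$. Rescaled to any subcube $Q'\subset Q$, it gives
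$$\mathbb E\sup_{\theta,\theta'\in Q'}\|\Delta^\theta-\Delta^{\theta'}\|^{2d}\le C\kappa^{1-d}|Q'|^2.\tag{12}$$
Fix $\kappa$, independent of $\xi$, so large that $\Omega_0=\{\sup_{\theta\in Q}\|\Delta^\theta\|\le\varepsilon\}$ has probability at least $1/2$.

*Step 3: a volume estimate.* On $\Omega_0$, put $\Gamma(\theta)=\mathcal E(h_\theta+\Delta^\theta)$. By (a) and (12),
$$\mathbb E\big[\mathbf 1_{\Omega_0}(\operatorname{diam}\Gamma(Q'))^{2d}\big]\le C|Q'|^2.$$

Let $A\subset\mathcal U'$ be compact. Divide $Q$ into $2^{nd}$ equal closed cubes. Let $\mu_n$ be the total volume of those that meet $\Gamma^{-1}(A)$. By (b), their images cover $A$. So on $\Omega_0$, the Cauchy–Schwarz inequality gives
$$|A|\le C\mu_n^{1/2}\Big(\sum_{Q'}\frac{(\operatorname{diam}\Gamma(Q'))^{2d}}{|Q'|}\Big)^{1/2},$$
where the sum runs over all cubes of the subdivision. Taking expectations and using Cauchy–Schwarz again gives $|A|^2\le C\,\mathbb E[\mathbf 1_{\Omega_0}\mu_n]$.

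Since $\Gamma^{-1}(A)$ is compact, $\mu_n\downarrow|\Gamma^{-1}(A)|$. Hence
$$|A|^2\le C\int_Q\mathbb P\big(\|\Delta^\theta\|\le\varepsilon,\ \mathcal E(h_\theta+\Delta^\theta)\in A\big)\,d\theta.\tag{13}$$

*Step 4: removing the feedback.* Fix $\theta$ and run (1) from $\xi$. Until $|Z-h_\theta|$ reaches $2\varepsilon$, use Girsanov's theorem to change the drift of $Z$ to $\dot h_\theta-\kappa(Z-h_\theta)$.

The required shift of $B$ has derivative bounded uniformly in $\theta$ and $\xi$, because $b$ and $(\sigma\sigma^\top)^{-1}$ are bounded on $K_0$. So the density of the new measure is uniformly bounded in $L^2$. Under the new measure, $Z-h_\theta$ solves (10) up to the stopping time.

By uniqueness in law for (10) and Cauchy–Schwarz, the integrand in (13) is at most $CP_{0,t}(\xi,A)^{1/2}$. This proves the bound for compact $A$. Inner regularity extends it to Borel sets. ∎

Steps 2 and 4, applied to a single smooth path, also give the familiar fact that $Z$ has full support among continuous $\mathcal W$-valued paths with the given starting point.

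**Lemma 11.** *Start (1) at $(w,z)$. Let $\mathcal H$ be a nonempty open set of continuous inputs $h:[0,t]\to\mathcal W$ with $h(0)=z$. Suppose that on $\mathcal H$ the map $\Psi_t(w,\cdot)$ is defined and has constant rank $r<L+N$. Then $\mathbb P(Z|_{[0,t]}\in\mathcal H)>0$, and $\Psi_t(w,\mathcal H)$ is Lebesgue null.*

*Proof.* The first claim is the support property. Restricting to continuous variations that vanish at $0$ does not change the rank, since the derivative is an integral operator.

Locally, $r$ components of $\Psi_t(w,\cdot)$ form a submersion, and the other components have zero derivative along its fibres. So locally the image lies in an $r$-dimensional $C^1$ graph. By separability, countably many such graphs cover the image. ∎

## 6. Proofs of Theorem 1 and Corollary 3

We use the following standard facts about irreducible chains [13, Chapters 5, 9–11, 13, 15].

* The state space is a countable union of small sets. A set from which a small set is reached at a fixed time with uniformly positive probability is small.
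* For an aperiodic chain, finite unions of small sets are small.
* If a small set is hit almost surely from everywhere, the chain is Harris recurrent. Its invariant measure is then a maximal irreducibility measure, and is carried by every absorbing set.
* For an aperiodic chain whose compact sets are small, (L) gives positive Harris recurrence and convergence in total variation, and (GL) gives geometric ergodicity.

Also, (GL) implies (L), and (L) implies (K) by the supermartingale argument.

**Sufficiency.** Assume (K), (R) and (NC), and put $E_0=\mathcal O\times\mathcal W$. By Proposition 9, this set is nonempty, open and absorbing.

Let $A\subset E_0$ have positive Lebesgue measure, and let $\xi\in E$. Apply Proposition 10 with a density point of $A$ as target. It gives $P^n(\xi,A)>0$ for all large $n$. So the chain is irreducible with respect to Lebesgue measure on $E_0$, and it is aperiodic.

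The target neighbourhood $\mathcal U'$ contains a small set of positive Lebesgue measure. By Proposition 10, the neighbourhood $\mathcal U\cap E$ of $\xi$ is small. Hence all compact sets are small, and (K) gives Harris recurrence.

**Absolute continuity.** We show that any measure $\psi$ as in the definition of Harris recurrence is absolutely continuous. Let $A\subset E$ be a null Borel set, and fix the initial value $z$ and $n\ge1$.

The law of $Z_{nT}$ is absolutely continuous. This follows, by localization and Girsanov's theorem, from the existence of densities for uniformly elliptic diffusions with bounded Lipschitz coefficients. So the section $\{w':(w',Z_{nT})\in A\}$ is almost surely null.

For a fixed path $Z$, the map $w\mapsto\Psi_{nT}(w,Z)$ is a local diffeomorphism, so the preimage of this section is null. By Fubini's theorem, for almost every $w$ we have $P^n((w,z),A)=0$ for all $n\ge1$. Since $|\mathcal V|>0$, such a starting point exists in $E$. Hence $\psi(A)=0$.

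Applied to $\psi=\pi$, this shows that $\pi$ is equivalent to Lebesgue measure on $E_0$.

**Necessity.** Let the chain be Harris recurrent. Some compact set has positive $\psi$-measure, which gives (K).

We claim that every $y\in\mathcal V$ admits a full control. Suppose $y$ does not, and start at $(w,z)$ with $w=(y,0)$. Let $r<L+N$ be the largest rank of $D_h\Psi_{nT}(w,h)$, over all $n$ and all continuous $\mathcal W$-valued inputs starting at $z$.

Let $\mathcal H_n$ be the set of such inputs of length $nT$ with rank $r$. It is open, because the rank is lower semicontinuous. It is nonempty for some $n=n_0$. By Lemma 11, $\bigcup_n\Psi_{nT}(w,\mathcal H_n)$ lies in a null Borel set $A$, and $Z|_{[0,n_0T]}\in\mathcal H_{n_0}$ with positive probability.

By (F1), the rank cannot decrease when an input is extended. So with positive probability, the chain stays in $A\times\mathcal W$ from time $n_0$ on. The complement of this set has positive $\psi$-measure, which is a contradiction. The claim follows.

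The $y$-component of any point in the support of $\psi$ is attainable. Lemma 6 now gives (R), and Proposition 7 gives (NC). The remaining assertions of Theorem 1 follow from the standard facts above. ∎

**Proof of Corollary 3.** We have just shown that a full control is necessary. Conversely, a full control at $y^*$ gives (R) by Lemma 6. It remains full at points near $y^*$, and such points can be reached from $D$. So Proposition 7 gives (NC).

In case 1, the columns of finitely many matrices $\partial_xG(x_j,y^*)$ span $\mathbb R^{L+N}$. Apply the constants $x_j$ in turn, each for a time $s$. By (F1) and (F3), $\Lambda$ contains vectors that tend to these columns as $s\to0$. So the control is full for small $s$.

In case 2, put $\xi=(x,y^*,z)$. By Hörmander's theorem applied to the forward equation, $P_{0,t}(\xi,\cdot)$ is absolutely continuous on a fixed neighbourhood $\mathcal U$ of $\xi$ for small $t>0$ (see [7], and [11, Theorem 1]). For small $t$, the continuous inputs that steer $\xi$ into $\mathcal U$ form a nonempty open set. If none of them were full, Lemma 11 applied to those of maximal rank would contradict absolute continuity. ∎

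**Example 12: (NC) is not redundant.** Let $N=1$, $\mathcal V=\mathbb R^2$, $dZ=-Z\,dt+dB$, $f=-x$, and
$$g(x,y)=(2+\sin x-|y|^2)\,y+x\,y^\perp+x\chi(y)(1,0).$$
Here $y^\perp=(-y_2,y_1)$, and $\chi$ is smooth, compactly supported in the open unit disc, with $\chi(0)\ne0$. The function $1+x^2+|y|^2+Cz^2$ satisfies (GL) for large $C$.

The point $y^*=(\sqrt2,0)$ is attainable. The control $1$ moves $y$ off the origin, the control $0$ brings it towards the circle $|y|^2=2$, and the control $\pi$ rotates that circle. The vectors $\partial_xg(x,y^*)$ for $x=0$ and $x=\pi$ are independent, so (R) holds.

The set $\{|y|\ge1\}$ is forward invariant and therefore contains $D$. On it, the polar angle $\vartheta$ satisfies $\dot\vartheta=x$. So (3) holds with $\ell=1$, $c=0$ and $\lambda=-d\vartheta$. The quantity $X-Z+\vartheta(Y)$ is conserved modulo $2\pi$ there, and the chain is not Harris recurrent.

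With the same $g$ and $f=-x-x^3$, the chain is geometrically ergodic by Corollary 3(1).

## 7. Proof of Theorem 4

Let $\mathcal L$ be the generator. By (4) and the bound on $x\cdot f$, the function $V=1+|x|^2+C_1|z|^2$ satisfies $\mathcal LV\le-cV+C$ for large $C_1$.

For CIR input, add $V_0(z)=\sum_iz_i^{-\eta}$, with $0<\eta<2\min_i\inf S_i-1$. This function satisfies $\mathcal LV_0\le-V_0+C$. In both cases there is no explosion and (GL) holds.

Case 2 of Theorem 2 applies with any $\bar x$ and $\bar y=m(\bar x)$. It remains to show that (R) is equivalent to condition 3.

**If condition 3 fails,** then $\sum_{i\in\mathcal C}\beta_im_i\equiv\beta_0$ for some class $\mathcal C$ and some nonzero $(\beta_i)_{i\in\mathcal C}$. The hyperplane $\sum_{i\in\mathcal C}\beta_iy_i=\beta_0$ contains $\bar y$ and is invariant for (2). It therefore contains the open set $D$, which must be empty.

**If (R) fails,** no control at $\bar y$ is regular. Choose a control $a$ for which the projection of $\Lambda(\bar y,a)$ to $\mathbb R^L$ has maximal dimension. Let $\beta\neq0$ annihilate this projection.

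For any control $e$, put $\chi_i(e)=\exp\int r_i(e(s))\,ds$, so that $D\varphi_e=\operatorname{diag}(\chi_i(e)^{-1})$. By (F1) and maximality, $(\beta_i\chi_i(e))_i$ annihilates the projection of $\Lambda(\bar y,ae)$.

Append an arbitrary constant control, use (F3), and let its duration tend to zero. This shows that $\sum_i\beta_i\chi_i(e)\,\partial_xg_i(x,y)=0$ for all $x$, where $y=\varphi_{ae}(\bar y)$. Integrating from $x$ to $x'$ gives
$$\sum_i\beta_i\chi_i(e)\Big[r_i(x')\big(m_i(x')-m_i(x)\big)+\big(r_i(x)-r_i(x')\big)\big(y_i-m_i(x)\big)\Big]=0.$$

Now extend $e$ by the constant $x$ for a time $s$. This multiplies $\chi_i(e)$ by $\exp(r_i(x)s)$ and divides $y_i-m_i(x)$ by the same factor. Differentiating at $s=0$ gives
$$\sum_i\beta_i\,r_i(x)r_i(x')\big(m_i(x')-m_i(x)\big)\,\chi_i(e)=0\qquad\text{for all }e,x,x'.$$

The $\chi_i$ are characters of the semigroup of controls under concatenation. Two of them coincide exactly when their indices are in the same class. Distinct characters are linearly independent, by Dedekind's lemma. So $\sum_{i\in\mathcal C}\beta_im_i$ is constant for every class $\mathcal C$, and condition 3 fails. ∎

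## 8. Proof of Theorem 5

There is no explosion, since $V=1+\frac12|p|^2+U-\min U+|z|^2$ satisfies $\mathcal LV\le CV$. For CIR input we add $V_0$, here and below.

### Part 1

Consider the auxiliary system
$$\dot q=p,\qquad\dot p=-\nabla U(q)+\nu(t)(1,0,\dots,0),\tag{14}$$
with a scalar force $\nu$. Its trajectories are trajectories of the internal equation, with control $a=(p_i)_{i\in J}$.

The drift $F_0$ of (14) preserves volume and the compact sublevel sets of the energy. By Poincaré's theorem, its recurrent points are dense.

Near any point, the smooth linear combinations of $F_0$, $\partial_{p_1}$ and their iterated brackets form a module closed under brackets. Suppose it contains $\partial_{p_1},\dots,\partial_{p_i}$. Then it contains $\partial_{q_i}=[\partial_{p_i},F_0]$. For $i<n$, bracketing $F_0$ with $\partial_{q_i}$ a total of $j\ge1$ times shows that it contains $W_i^{(j+1)}(q_{i+1}-q_i)\,\partial_{p_{i+1}}$. One of these coefficients is nonzero at the point, so the module contains $\partial_{p_{i+1}}$. By induction, the brackets span the tangent space everywhere.

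A bracket-generating control-affine system on a connected manifold, with unrestricted controls and a drift whose recurrent points are dense, is exactly controllable [4; 2, Chapter 8]. So every $y$ can be steered to every $y'$.

Next, take a short unforced trajectory along which no $W_i''(q_{i+1}-q_i)$ vanishes. The Hessian $\nabla^2U$ is tridiagonal with nonzero off-diagonal entries there. Hence a solution of the adjoint equation $\ddot\eta=-\nabla^2U\,\eta$ with $\eta_1\equiv0$ vanishes identically. The linearization of (14) is therefore controllable.

Its solutions give solutions of the linearized internal equation, so the corresponding control is regular. By (F1), $D=\mathbb R^L$. Theorems 1 and 2 complete the proof of part 1.

### Part 2

Part 1 applies, so it suffices to prove (GL). Add constants so that all potentials are at least $1$. Extend $Z$ and $\delta$ by zero outside $J$, and put
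$$\tilde p=p-Z,\qquad H=\tfrac12|\tilde p|^2+U(q).$$
Then $\dot q=\tilde p+Z$ and $\dot{\tilde p}_i=-\partial_iU-\delta_i(\tilde p_i+Z^i)$. Also,
$$|q_i|\le CH^{1/l},\qquad|q_{i+1}-q_i|\le CH^{1/k},\qquad|\tilde p|+|\nabla U|\le CH^{1-1/k}.$$
Writing $\tilde p_J=(\tilde p_i)_{i\in J}$, we obtain the pathwise inequality
$$\dot H\le-c|\tilde p_J|^2+C|Z|H^{1-1/k}.\tag{15}$$

**Lemma 13.** *There are $\tau,H_*\ge1$ and $c>0$ with the following property. Suppose $H(0)=H_0\ge H_*$ and $|Z|\le H_0^{1/(2k)}$ on $[0,\tau]$. Then $H(s)\le e^{-cs}H_0$ for at least one of*
$$s=s'=H_0^{1/k-1/2},\qquad s=s''=\tau H_0^{1/l-1/2}.$$

*Proof.* The value of $\tau$ is fixed at the end. For large $H_0$, (15) gives $H\le2H_0$ on $[0,\tau]$, and the last term of (15) is $o(H_0)$. So it suffices to show that $\int_0^s|\tilde p_J|^2\ge csH_0$ for one of the two times.

If this fails, there is a sequence of trajectories with $H_0\to\infty$ and
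$$\int_0^s|\tilde p_J|^2\,dr=o(sH_0)\qquad\text{for }s=s'\text{ and }s=s''.\tag{16}$$
For $r\in[0,1]$, put
$$v(r)=H_0^{-1/2}\tilde p(s'r),\qquad \hat q(r)=H_0^{-1/k}q(s'r),\qquad \rho_i=\hat q_{i+1}-\hat q_i.$$
The functions $v$ and $\rho$ are uniformly bounded and uniformly Lipschitz. So is $\hat q$ if $l=k$. Pass to uniform limits. By (16), $v_i\equiv0$ for $i\in J$, so the friction terms disappear.

Let $\alpha_i$ and $\beta_i$ be the leading coefficients of $U_i'$ and $W_i'$, with $\beta_0=\beta_n=0$. The limits satisfy $v_1\equiv0$ and
$$\dot\rho_i=v_{i+1}-v_i,\qquad\dot v_i=\beta_i\rho_i^{k-1}-\beta_{i-1}\rho_{i-1}^{k-1}-\mathbf 1_{l=k}\,\alpha_i\hat q_i^{\,k-1}.$$
If $l=k$, they also satisfy $\dot{\hat q}=v$.

*Case $l=k$.* From $v_1=0$ we find in turn that $\hat q_1$ is constant, $\rho_1$ is constant, and $v_2=0$. By induction, $v=0$, and $\hat q$ is a critical point of the homogeneous leading part of $U$. By Euler's identity, that leading part vanishes at $\hat q$. Then $H(0)=o(H_0)$, a contradiction.

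*Case $l<k$.* Here the induction gives $v=0$ and $\rho=0$. So $\sum_iU_i(q_i(0))=(1+o(1))H_0$. Since $q_i-q_1=O(H_0^{1/k})=o(H_0^{1/l})$, it follows that $|q_1(0)|=(c_1+o(1))H_0^{1/l}$, where $c_1>0$ depends only on the potentials.

By (16) for $s''$ and Cauchy–Schwarz, every $q_i$ equals $q_1(0)+o(H_0^{1/l})$ throughout $[0,s'']$. The total momentum $\Pi=\sum_i\tilde p_i$ satisfies
$$\dot\Pi=-\sum_iU_i'(q_i)-\sum_i\delta_i(\tilde p_i+Z^i).$$
The integral of the second sum over $[0,s'']$ is $o(H_0^{1/2})$. Hence
$$|\Pi(s'')-\Pi(0)|=(c_2\tau+o(1))H_0^{1/2},\qquad c_2=c_1^{l-1}\sum_i\alpha_i.$$
But $|\Pi|\le2\sqrt{nH_0}$. This is a contradiction if $\tau>4\sqrt n/c_2$. ∎

Fix $t=mT\ge\tau$ and put $R=\max(H_*,\sup_{[0,t]}|Z|^{2k})$. Apply Lemma 13 repeatedly, until the energy is below $R$ or the time exceeds $t-\tau$. This takes finitely many steps, since $H$ is bounded on $[0,t]$. At the final step the energy is at most $R+e^{-c(t-\tau)}H(0)$.

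On the remaining interval, use $(H^{1/k})'\le C|Z|$, which follows from (15). This yields
$$H(t)\le2^ke^{-c(t-\tau)}H(0)+C_mR.$$

By (4), Itô's formula and the Burkholder–Davis–Gundy inequality,
$$\mathbb ER\le C_m(1+|z|^{2k}),\qquad\mathbb E|Z_t|^{2k}\le e^{-ct}|z|^{2k}+C.$$
Choose first $m$ and then $C_1$ large. The function $V=H+C_1|z|^{2k}$, plus $V_0$ for CIR input, has compact sublevel sets and satisfies $P^mV\le V/2+C$. The same estimates give $PV\le CV$.

Therefore $\tilde V=\sum_{j=0}^{m-1}2^{j/m}P^jV$ is comparable to $V$ and satisfies $P\tilde V\le2^{-1/m}\tilde V+C$. This is (GL). ∎
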